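\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prob}{Problem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\claim}[1]{\par\medskip\noindent{\bf #1}\par\smallskip}

\begin{document}
\title{A spectral Hajnal--Szemer\'edi Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\flushleft\large\bf Abstract}
Zhai and Liu asked for the maximum spectral radius of an $n$-vertex graph without $k$ vertex-disjoint copies of a connected graph $H$. For $H=K_r$ with $r\geq3$, the answer was known when $n$ is sufficiently large in terms of $k$, and when $n=rk$ is large. We solve the problem for every $k\leq n/r$, assuming only that $n$ is large in terms of $r$. Every extremal graph is either the join of $K_{jk-1}$ with an $(r-j)$-partite Tur\'an graph, where $1\leq j\leq r-1$, or is obtained by gluing $K_{rk-1}$ to an $(r-1)$-partite Tur\'an graph along a copy of $K_{r-1}$. Each of these $r$ graphs is extremal on an interval of values of $k/n$, and we determine the intervals. For triangles, it follows that the spectral extremal graph is edge-extremal on two separate intervals, and is far from edge-extremal on two others.

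\section{Introduction}

A graph is \emph{$H$-free} if none of its subgraphs is isomorphic to $H$. We write $T_{n,q}$ for the $q$-partite Tur\'an graph of order $n$, and $G\vee G'$ for the join of two graphs. Subgraphs are \emph{independent} if they are pairwise vertex-disjoint, and $kH$ is the union of $k$ independent copies of $H$.

The minimum degree that forces independent cliques is given by the following theorem of Hajnal and Szemer\'edi. The case $r=3$ is due to Corr\'adi and Hajnal \cite{CH}.

\begin{theorem}[\cite{HS}]\label{HS}
Every graph of order $rk$ with minimum degree at least $(r-1)k$ contains $kK_r$.
\end{theorem}

The corresponding question for the number of edges has a more complicated answer. Erd\H{o}s and Gallai \cite{EG} settled it for $r=2$. Erd\H{o}s \cite{E} (for $r=3$) and Moon \cite{M} showed that $K_{k-1}\vee T_{n-k+1,r-1}$ has the most edges among $kK_r$-free graphs of order $n$ when $k$ is small compared with $n$. For $r=3$ and large $n$, Allen, B\"ottcher, Hladk\'y and Piguet \cite{ABHP} treated all values of $k$ and found four extremal constructions. Hou, Hu, Liu and Zhang \cite{HHLZ} obtained an asymptotic answer for $r=4$, with five constructions, and proposed $r+1$ candidates in general.

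Let $A(G)$ be the adjacency matrix of a graph $G$, and let $\rho(G)$ be its spectral radius. Nikiforov \cite{N} proved that $T_{n,r-1}$ is the only $K_r$-free graph of order $n$ with maximum spectral radius. Wang, Kang and Xue \cite{WKX} showed that, for large $n$, the spectral extremal $H$-free graphs are edge-extremal whenever the edge-extremal graphs are Tur\'an graphs with $O(1)$ added edges. In their paper on independent cycles, Zhai and Liu \cite{ZL} stated the following two problems.

\begin{prob}[\cite{ZL}]\label{P1}
For a connected graph $H$ and a positive integer $k$, determine the maximum spectral radius of a $kH$-free graph of order $n$.
\end{prob}

\begin{prob}[\cite{ZL}]\label{P2}
Decide when an edge-extremal problem and its spectral analogue have the same extremal graphs.
\end{prob}

Feng, Yu and Zhang \cite{FYZ} solved Problem \ref{P1} for $H=K_2$. For larger cliques, the two ends of the range of $k$ are understood. When $k$ is fixed and $n$ is large, Ni, Wang and Kang \cite{NWK} proved that $K_{k-1}\vee T_{n-k+1,r-1}$ is the unique extremal graph; see \cite{FZL,LL,ZJCZ} for related results on cycles and color-critical graphs, also with $k$ fixed. When $n=rk$ is large, Liu and Ning \cite{LN} proved that the unique extremal graph is $K_{r-2}\vee(K_{n-r+1}\cup K_1)$, and Duan, Han and Zhang \cite{DHZ} recently showed that $k\geq 2r-1$ suffices for this.

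In this paper, we solve Problem \ref{P1} for cliques over the whole range of $k$. For $r\geq3$ and $n\geq rk$, put
\[
G_j=G_j(n,k)=K_{jk-1}\vee T_{n-jk+1,\,r-j}\qquad(1\leq j\leq r-1).
\]
Let $G_r=G_r(n,k)$ be obtained from $K_{rk-1}$ and $T_{n-rk+r,\,r-1}$ by identifying a copy of $K_{r-1}$ in the former with a copy of $K_{r-1}$ in the latter. For $1\leq j\leq r$, every $K_r$ in $G_j$ has at least $j$ vertices in the distinguished $K_{jk-1}$. Hence $G_j$ is $kK_r$-free. Graphs of the first kind are familiar from the edge problem \cite{ABHP,HHLZ}.

\begin{theorem}\label{main}
For every $r\geq3$ there exists $n_0$ such that the following holds for all $n\geq n_0$ and all $1\leq k\leq n/r$. If $G$ is a $kK_r$-free graph of order $n$, then
\[
\rho(G)\leq\max_{1\leq j\leq r}\rho\big(G_j(n,k)\big).
\]
Equality holds if and only if $G\cong G_j(n,k)$ for some $j$ attaining the maximum.
\end{theorem}

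All $r$ graphs are needed. For $0\leq\kappa\leq1/r$ and $1\leq j\leq r-1$, let $\rho_j(\kappa)$ be the largest root $\lambda$ of
\[
f_j(\kappa,\lambda)=\frac{(1-j\kappa)(\lambda-j\kappa)}{r-j}-\lambda(1-\lambda).
\]
Put $\rho_r(\kappa)=r\kappa$ and $\rho_*(\kappa)=\max_{1\leq j\leq r}\rho_j(\kappa)$.

\begin{theorem}\label{phases}
For every $r\geq3$ there are constants
\[
0=\kappa_0<\kappa_1<\cdots<\kappa_{r-1}=\frac{r-1}{r^2-r+1}<\kappa_r=\frac1r,
\]
given by \eqref{thresholds} below, with the following property. Suppose that $n\to\infty$, $1\leq k\leq n/r$ and $k/n\to\kappa$. Then the maximum spectral radius of a $kK_r$-free graph of order $n$ is $(\rho_*(\kappa)+o(1))n$. For large $n$, every graph attaining it is isomorphic to $G_j(n,k)$ for some $j$ with $\kappa_{j-1}\leq\kappa\leq\kappa_j$.
\end{theorem}

These results also bear on Problem \ref{P2}. For $r=3$, the spectral extremal graph changes at $\kappa_1\approx0.183$ and $\kappa_2=2/7$. By \cite{ABHP}, the edge-extremal construction changes at $2/9$, $1/4$ and $(5+\sqrt3)/22$, and $G_1$ and $G_2$ are the first and third constructions. Thus, for large $n$, the spectral extremal graph is edge-extremal if $\kappa\in[0,\kappa_1)\cup(\frac14,\frac27)$. The edge counts in \cite{ABHP} show that it has $\Omega(n^2)$ fewer edges than the maximum if $\kappa\in(\kappa_1,\frac14)\cup(\frac27,\frac13)$.

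In particular, a spectral extremal graph need not be nearly edge-extremal, so the usual approach through edge stability is not available. We first solve the problem among graphs close to some $G_j$. We then show that a nearly extremal graph far from all the $G_j$ could be deformed, while staying far from them, into a blow-up of a graph whose complement is a star together with isolated vertices. A calculation excludes these blow-ups. The deformation is in the spirit of Zykov \cite{Z} and of Motzkin and Straus \cite{MS}. Fractional covers were used for tiling problems by Hladk\'y, Hu and Piguet \cite{HHP}. The idea of deriving stability from symmetrization and a local estimate appears in work of Liu, Pikhurko, Sharifzadeh and Staden \cite{LPSS}.

Section \ref{se2} contains the proofs of both theorems. Section \ref{se3} gives an inequality valid for graphs of every order, and an open problem.

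\section{Proofs of Theorems \ref{main} and \ref{phases}}\label{se2}

Fix $r\geq3$. A $kK_r$-free graph is \emph{extremal} if it has maximum spectral radius among the $kK_r$-free graphs of its order. Let $\nu(G)$ be the maximum number of independent copies of $K_r$ in $G$. For a vertex set $X$ and a vector $x$, write $d_X(v)=|N(v)\cap X|$ and $x(X)=\sum_{v\in X}x_v$. For two graphs on the same vertex set, let $\dist(G,G')=|E(G)\triangle E(G')|$. The matrix $A(G)-A(G')$ has operator norm at most $\sqrt{2\dist(G,G')}$, so corresponding eigenvalues of $G$ and $G'$ differ by at most this amount.

We begin by comparing the candidates. Since $f_j(\kappa,0)\leq0$, for $\lambda>0$ the number $f_j(\kappa,\lambda)$ has the same sign as $\lambda-\rho_j(\kappa)$.

\begin{lemma}\label{multi}
Let $1\leq j\leq r-1$ and $q=r-j$.

{\rm(i)} Among the graphs $K_{jk-1}\vee K_{n_1,\ldots,n_q}$ of order $n$, only $G_j$ has maximum spectral radius. If $n\to\infty$ and $k/n\to\kappa$, then $\rho(G_j)=(\rho_j(\kappa)+o(1))n$.

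{\rm(ii)} Suppose that $\lambda>0$, that $\eta_1,\ldots,\eta_q\geq0$ have sum $1-j\kappa$, and that
\begin{equation}\label{limiteq}
\frac{j\kappa}{\lambda}+\sum_{i=1}^q\frac{\eta_i}{\lambda+\eta_i}=1.
\end{equation}
Then $\lambda\leq\rho_j(\kappa)$, with equality if and only if $\eta_1=\cdots=\eta_q$.

{\rm(iii)} The function $\rho_j(\kappa)$ is strictly increasing, and $\rho_j(\kappa)/\kappa$ is nonincreasing.
\end{lemma}

\begin{proof}
If a graph in (i) has an edge, the eigenvalue equations show that its spectral radius $\rho$ satisfies
\[
\frac{jk-1}{\rho+1}+\sum_{i=1}^q\frac{n_i}{\rho+n_i}=1.
\]
The left side is decreasing in $\rho$ and strictly concave in each $n_i$. The same applies to its limiting form \eqref{limiteq}, which reduces to $f_j(\kappa,\lambda)=0$ when the $\eta_i$ are equal. This gives (i) and (ii).

We have $\rho_j(\kappa)\geq j\kappa$, and $f_j(\kappa,\lambda)$ strictly decreases in $\kappa$ as long as $j\kappa\leq\lambda$. Hence $\rho_j$ is strictly increasing. Finally, $\rho_j(\kappa)/\kappa$ is the limit of $\rho(G_j(n,k))/k$, and $G_j(n,k)\subseteq G_j(n+1,k)$.
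\end{proof}

Let $J(\kappa)=\{j:\rho_j(\kappa)=\rho_*(\kappa)\}$. Note that $\rho_*(\kappa)\geq\rho_1(0)=\frac{r-2}{r-1}\geq\frac12$.

\begin{lemma}\label{compare}
There are constants $\kappa_0<\cdots<\kappa_r$, with $\kappa_0,\kappa_{r-1},\kappa_r$ as in Theorem \ref{phases}, such that $J(\kappa)=\{j:\kappa_{j-1}\leq\kappa\leq\kappa_j\}$. Moreover, if $j\in J(\kappa)$ and $2\leq j\leq r-1$, then $\rho_*(\kappa)<(r-j+1)j\kappa$.
\end{lemma}

\begin{proof}
Clearly $J(0)=\{1\}$. Let $\kappa>0$. With $q=r-j$, we have
\begin{equation}\label{expand}
f_j(\kappa,\lambda)=\frac{(1-r\kappa)(\lambda-r\kappa)}q+q\kappa^2+\kappa(1+\lambda-2r\kappa)-\lambda(1-\lambda).
\end{equation}
In particular, $f_j(\kappa,r\kappa)=\kappa\big(q\kappa-(r-1)(1-r\kappa)\big)$. Hence $J(\kappa)=\{r\}$ for $\kappa>\kappa_{r-1}$, $J(\kappa_{r-1})=\{r-1,r\}$, and $r\notin J(\kappa)$ for $\kappa<\kappa_{r-1}$. Set
\[
\theta(\kappa)=\Big(\frac1\kappa-r\Big)\Big(\frac{\rho_*(\kappa)}\kappa-r\Big).
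\]
By Lemma \ref{multi}(iii), $\theta$ decreases strictly and continuously from $\infty$ to $0$ on $(0,\kappa_{r-1}]$. Define $\kappa_j$ in this interval by
\begin{equation}\label{thresholds}
\theta(\kappa_j)=(r-j)(r-j-1)\qquad(1\leq j\leq r-1).
\end{equation}
For $\kappa<\kappa_{r-1}$, the set $J(\kappa)$ consists of the $j$ that minimize $f_j(\kappa,\rho_*(\kappa))$. By \eqref{expand}, this means that $q$ minimizes $\theta/q+q$ over $\{1,\ldots,r-1\}$. The value at $q$ is at most the value at $q+1$ exactly when $\theta\leq q(q+1)$. The first assertion follows.

Now let $j\in J(\kappa)$ with $2\leq j\leq r-1$, so that $\theta\leq q(q+1)$ and $\rho_*<1$. Suppose that $\rho_*\geq(q+1)j\kappa$. Then $\rho_*-r\kappa\geq q(j-1)\kappa\geq q\kappa$, and
\[
1-\rho_*=\frac{(1-j\kappa)(1-j\kappa/\rho_*)}q\geq\frac{1-j\kappa}{q+1}>\frac{qj\kappa}{q+1}\geq\kappa.
\]
Thus $1-r\kappa>(q+1)\kappa$ and $\theta>q(q+1)$, a contradiction.
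\end{proof}

From now on, $\kappa\in[0,1/r]$ is fixed, and we write $\rho_*=\rho_*(\kappa)$ and $J=J(\kappa)$. Constants may depend on $r$ and $\kappa$. For $j\leq r-1$, a \emph{model of type $j$} is a copy of $K_{\lfloor j\kappa n\rfloor}\vee T_{n-\lfloor j\kappa n\rfloor,r-j}$. A \emph{model of type $r$} is any graph of order $n$ having $K_{\lfloor r\kappa n\rfloor}$ as a component. For a graph $G$ of order $n$, let $\partial_j(G)$ be the minimum of $\dist(G,G^\circ)/n^2$ over the models $G^\circ$ of type $j$ on $V(G)$, and let
\[
\partial(G)=\min_{j\in J}\partial_j(G).
\]
We next study graphs close to a model. Asymptotic notation refers to a sequence of graphs with $n\to\infty$, and estimates for individual vertices are uniform.

\begin{lemma}\label{vector}
Suppose that $\dist(G,G^\circ)=o(n^2)$, that $\rho(G^\circ)=\rho_*n+o(n)$, and that the second largest eigenvalue of $G^\circ$ is at most $\rho_*n/2$. Let $x^\circ\in[0,1]^n$ satisfy $\|x^\circ\|_2^2=\Omega(n)$ and $(A(G^\circ)x^\circ)_v=\rho_*nx_v^\circ+o(n)$ for all $v$. Then $\rho(G)=\rho_*n+o(n)$, and $G$ has a nonnegative eigenvector $x$ for $\rho(G)$ such that
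\[
\|x-x^\circ\|_1=o(n)\qquad\text{and}\qquad \rho_*nx_v=x^\circ(N_G(v))+o(n)\quad\text{for all }v.
\]
\end{lemma}

\begin{proof}
Corresponding eigenvalues of $G$ and $G^\circ$ differ by $o(n)$, and $\|A(G)x^\circ-\rho_*nx^\circ\|_2=o(n^{3/2})$. Hence $\rho(G)$ is simple, and the projection $x$ of $x^\circ$ onto its eigenspace satisfies $\|x-x^\circ\|_2=o(\sqrt n)$. This projection is nonnegative by the Perron--Frobenius theorem. The Cauchy--Schwarz inequality and the eigenvalue equations give the two estimates.
\end{proof}

\begin{lemma}\label{localA}
Let $j\in J$ with $j\leq r-1$. There exist $\delta,c>0$ such that the following holds for large $n$. If $|k/n-\kappa|\leq\delta$ and $G$ is a $kK_r$-free graph of order $n$ with $\partial_j(G)\leq\delta$, then some graph $G'\cong K_{jk-1}\vee K_{n_1,\ldots,n_{r-j}}$ on $V(G)$ satisfies
\[
\rho(G')-\rho(G)\geq c\dist(G,G')/n.
\]
In particular, if $G$ is extremal, then $G\cong G_j$.
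\end{lemma}

\begin{proof}
The last assertion follows from the inequality and Lemma \ref{multi}(i), since $G'$ is $kK_r$-free. It suffices to prove the inequality for the large members of any sequence with $k/n\to\kappa$ and $\partial_j(G)\to0$, with $c$ independent of the sequence.

Put $q=r-j$, $\eta=(1-j\kappa)/q$ and $\xi=\rho_*/(\rho_*+\eta)$. By \eqref{limiteq} and Lemma \ref{compare},
\begin{equation}\label{parameters}
\rho_*=j\kappa+q\eta\xi,\qquad \rho_*(1-\xi)=\eta\xi,\qquad \eta>\kappa,\qquad \eta\xi<j\kappa\ \text{ if }j\geq2.
\end{equation}
Take a nearest model, with clique $U_0$ and independent classes $U_1,\ldots,U_q$. It is complete multipartite, so it has only one positive eigenvalue. Apply Lemma \ref{vector} with $x^\circ$ equal to $1$ on $U_0$ and to $\xi$ elsewhere. We obtain $\rho:=\rho(G)=\rho_*n+o(n)$ and an eigenvector $x$ with
\begin{equation}\label{entries}
\rho_*n(1-x_v)=|U_0\setminus N(v)|+\xi\sum_{i=1}^q|U_i\setminus N(v)|+o(n).
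\end{equation}
Outside a set of $o(n)$ vertices, the neighborhoods in $G$ and in the model differ in $o(n)$ elements. We call the vertices outside this set \emph{typical}.

Fix $\varepsilon>0$, small in terms of $r$ and $\kappa$. Define
\[
W=\{v:x_v<\xi-\varepsilon\},\qquad V_i=\{v\notin W:d_{U_i}(v)<\varepsilon n\}\quad(1\leq i\leq q),
\]
and let $V_0$ consist of the remaining vertices. For $v\notin W$, the left side of \eqref{entries} is at most $(\eta\xi+\varepsilon)n$. Together with \eqref{parameters}, this yields the following facts.
\begin{itemize}
\item[(a)] For $i\geq1$, each vertex of $V_i$ has at most $3\varepsilon n/\xi$ non-neighbors outside $U_i$. In particular, the sets $V_i$ are disjoint.
\item[(b)] Each vertex of $V_0$ has at least $\varepsilon n$ neighbors in each of $U_1,\ldots,U_q$, and also in $U_0$ if $j\geq2$.
\item[(c)] For $0\leq i\leq q$, the typical vertices of $U_i$ belong to $V_i$.
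\end{itemize}

Let $M$ be a maximum matching of $G[V_1]\cup\cdots\cup G[V_q]$. We claim that
\begin{equation}\label{items}
|V_0|+|M|\leq jk-1.
\end{equation}
Suppose not. As $|V_0|=jk+o(n)$, we can select exactly $jk$ \emph{items}, each a vertex of $V_0$ or an edge of $M$, using only $o(n)$ edges. Call an item \emph{special} if it is an edge or an atypical vertex. There are $o(n)$ special items. If $j\geq2$, then $\kappa>0$, and all but $o(n)$ vertices of $U_0$ are non-special items.

Extend each special vertex to a $K_r$ by adding $j-1$ non-special items and one typical vertex from each of $U_1,\ldots,U_q$. Extend each special edge inside $V_i$ in the same way, but without adding a vertex from $U_i$. These cliques can be chosen greedily to be independent. Indeed, by (a) and (b), a special item has at least $\varepsilon n$ common neighbors in each required class, and only $o(n)$ of them are excluded at any step.

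The unused items are typical vertices of $U_0$, and their number is divisible by $j$. They can be partitioned into copies of $K_j$; this is trivial for $j=1$ and follows from Theorem \ref{HS} for $j\geq2$. Extend these copies greedily, using one typical vertex from each of $U_1,\ldots,U_q$. This is possible because at most $k+o(n)$ vertices of $U_i$ are excluded at any step and $\eta>\kappa$. We have found $kK_r$ in $G$, a contradiction. Thus \eqref{items} holds.

Put $z=jk-1-|V_0|$, so that $|M|\leq z=o(n)$, and choose a set $T$ of $z$ typical vertices in $V_1$. Let $G'$ be the join of the clique on $V_0\cup T$ with the complete multipartite graph whose classes are $(V_1\setminus T)\cup W,V_2,\ldots,V_q$. Let $x'$ equal $\xi$ on $W$ and agree with $x$ elsewhere. We pass from $(G,x)$ to $(G',x')$ in three steps and follow the quadratic form of $A-\rho I$, whose initial value is $0$.

First delete $W$. By the eigenvalue equations, the form decreases by at most $\rho\sum_{v\in W}x_v^2\leq\rho(\xi-\varepsilon)^2|W|$.

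Next turn $G-W$ into $G'-W$, by adding $e^+$ edges and deleting $e^-$ edges. Every deleted edge meets $V(M)$, and $G[V_i]$ has maximum degree at most $2\varepsilon n$ for $i\geq1$. Thus $e^-\leq4\varepsilon zn$. The new edges at $T$ give $e^+\geq\eta zn/2$. Since $\varepsilon$ is small, the form increases by at least
\[
2(\xi-\varepsilon)^2e^+-(2+o(1))e^-\geq\xi^2(e^++e^-).
\]

Finally restore $W$, with its neighborhoods in $G'$ and with entries $\xi$. By \eqref{parameters}, each $v\in W$ has $x(N_{G'}(v))=\rho\xi+o(n)$, so it contributes $\rho\xi^2+o(n)$. Altogether,
\[
x'^{T}\big(A(G')-\rho I\big)x'\geq\frac{\varepsilon\xi}3\big(e^++e^-+n|W|\big)\geq\frac{\varepsilon\xi}3\dist(G,G').
\]
As $\|x'\|_2^2\leq2n$, we may take $c=\varepsilon\xi/6$.
\end{proof}

Near a model of type $r$, the vertices outside the large clique have very little effect on the spectral radius, so a finer estimate is needed.

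\begin{lemma}\label{localB}
Let $r\in J$. There exist $\delta,c>0$ such that the following holds for large $n$. Suppose that $k\leq n/r$, $|k/n-\kappa|\leq\delta$, and $G$ is a $kK_r$-free graph of order $n$ with $\partial_r(G)\leq\delta$.

{\rm(i)} Some graph $G'$ on $V(G)$ with a component $K_{rk-1}$ satisfies $rk-\rho(G)\geq c\dist(G,G')^2/n^3$.

{\rm(ii)} If $G$ is extremal, then $G\cong G_r$.
\end{lemma}

\begin{proof}
As before, consider a sequence with $k/n\to\kappa$ and $\partial_r(G)\to0$. Put $b=rk-1$, $m=n-b$ and $\beta=m/(b-m)$. Since $\kappa\geq\kappa_{r-1}$,
\begin{equation}\label{beta}
\beta\leq\frac1{r^2-r-1}+o(1),\qquad\text{and so}\qquad(r-2)\beta\leq\frac15+o(1).
\end{equation}
Let $U$ be the vertex set of the large clique in a nearest model. Apply Lemma \ref{vector} to the indicator vector of $U$. We obtain $\rho:=\rho(G)=b+o(n)$ and an eigenvector with $x_v=d_U(v)/b+o(1)$. Put $\varepsilon=1/(20r)$ and
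\[
C=\{v:d_U(v)\geq(1-\varepsilon)b\},\qquad Y=V(G)\setminus C.
\]
Then $|C\triangle U|=o(n)$ and $x(C)=b+o(n)$.

By Theorem \ref{HS}, after any $o(n)$ vertices of $C$ are deleted, all but at most $r-1$ of the others can be covered by independent copies of $K_r$. Hence $z:=b-|C|\geq0$. Also $z=o(n)$. Take a maximal family of independent copies of $K_r$, each meeting $Y$, and let $S$ be the set of vertices that it covers. If $|S\cap Y|>z$, then at most $z+1$ of these copies already cover at least $z+1$ vertices of $Y$, and we can complete them to $kK_r$ inside $C$. Therefore $|S\cap Y|\leq z$ and $|S|\leq rz$.

Let $\bar e=o(n^2)$ be the number of non-edges in $C$. Let $d$ be the largest of $r-2$ and the numbers $d_{C\setminus S}(v)$ with $v\in Y\setminus S$. For such $v$, the set $N(v)\setminus S$ spans no $K_{r-1}$. Tur\'an's theorem gives $2(r-2)\bar e\geq d(d-r+2)$, whence
\begin{equation}\label{dbound}
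d^2\leq(r-2)^2+4(r-2)\bar e.
\end{equation}
In particular, $d=o(n)$. The eigenvalue equation at a vertex with the largest entry in $Y\setminus S$ shows that this entry is at most $(1+o(1))(d+rz)/(\rho-|Y|)$. Consequently,
\[
\sum_{v\in Y\setminus S}d_C(v)x_v\leq(\beta+o(1))(d+rz)^2\leq(\beta+o(1))d^2+o(n)z.
\]
Each $v\in Y\cap S$ has $d_C(v)x_v\leq(1-\varepsilon)b+o(n)$, and each $v\in C$ has $x_v\geq1-2\varepsilon$. Summing the eigenvalue equations over $C$, we get
\[
(\rho+1-b+z)\,x(C)\leq-(2-4\varepsilon)\bar e+(1-\varepsilon+o(1))bz+(\beta+o(1))d^2.
\]
By \eqref{beta} and \eqref{dbound}, it follows that
\begin{equation}\label{keyB}
(\rho+1-b)\,x(C)+\frac{\varepsilon bz}2+\bar e\leq(r-2)^2\beta+o(1).
\end{equation}

Put $\Delta=rk-\rho\leq n$. By \eqref{keyB} and \eqref{dbound}, we have $\Delta\geq1$, $z=O(\Delta)$, $\bar e=O(n\Delta)$ and $d=O(\sqrt{n\Delta})$, with constants depending only on $r$. To make $C$ and $z$ further vertices into a complete component, it suffices to change $\bar e+2zn+n(d+rz)=O(n\sqrt{n\Delta})$ pairs. This proves (i).

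Now assume that $G$ is extremal. The graph $K_{r-2}\vee(K_{b-r+2}\cup mK_1)$ is $kK_r$-free. Its Rayleigh quotient at the vector equal to $1$ on the $b$-clique and to $(r-2)/(b-1)$ elsewhere shows that $(\rho+1-b)x(C)\geq(r-2)^2m/b-o(1)$. Since $\beta-m/b\leq\beta^2$, inequality \eqref{keyB} gives
\[
\frac{\varepsilon bz}2+\bar e\leq(r-2)^2\beta^2+o(1)<1.
\]
Thus $C$ is a clique of order $b$, $x_v=1+o(1)$ on $C$, and no $K_r$ meets $Y$. Every graph on $V(G)$ in which no $K_r$ meets $Y$ is $kK_r$-free. In particular, $G$ is connected, since otherwise we could add a bridge at $C$. So $x$ is positive.

We claim that non-adjacent vertices $u,v\in Y$ have the same neighborhood. Assume that $x_u\geq x_v$, and replace $N(v)$ by $N(u)$. Still no $K_r$ meets $Y$, and $x^TAx$ does not decrease. By extremality, $x$ is an eigenvector of the new graph for $\rho$. Its eigenvalue equation would fail at any vertex of $N(u)\triangle N(v)$, and the claim follows.

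Hence $G[Y]$ is complete multipartite, with classes $Y_1,\ldots,Y_t$, where $t\leq r-1$. All vertices of $Y_i$ have the same neighborhood $N_i$ in $C$, and any $s\geq1$ of the sets $N_i$ have at most $r-1-s$ common elements. Assume that $x(Y_1)\geq\cdots\geq x(Y_t)$. Let $R=\{v_1,\ldots,v_{r-1}\}$ consist of $r-1$ vertices of $C$ with the largest entries, where $x_{v_1}\leq\cdots\leq x_{v_{r-1}}$. Then
\[
x(N_i)\leq(r-2)x_{v_1}+\sum_{v\in N_i\cap R}(x_v-x_{v_1}).
\]
For $1\leq s\leq t$, at least $s$ vertices of $R$ lie outside $N_1\cap\cdots\cap N_s$. Summing the last inequality therefore gives
\[
\sum_{i=1}^sx(N_i)\leq s\,x(R)-\sum_{i=1}^sx_{v_i}=\sum_{i=1}^sx(R\setminus\{v_i\}).
\]
By partial summation, replacing every $N_i$ by $R\setminus\{v_i\}$ does not decrease $x^TAx$. It creates no $K_r$ meeting $Y$, so $x$ is again an eigenvector for $\rho$. The equations on $C\setminus R$ now show that $N_i\subseteq R$, and those on $Y_i$ show that $x(N_i)=x(R\setminus\{v_i\})$. Thus $|N_i|=r-2$. The sets $N_i$ are distinct, since any two share at most $r-3$ vertices. Hence $G$ is obtained by gluing $K_b$ along $R$ to a complete $(r-1)$-partite graph on $R\cup Y$.

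It remains to balance the classes $Z_1,\ldots,Z_{r-1}$ of this graph. Put $n_i=|Z_i|\geq1$, $a=b-r+1$, $\sigma=x(R\cup Y)$ and $\sigma'=x(C\setminus R)$. Summing the eigenvalue equations over $Z_i$, $R$ and $C\setminus R$ gives
\[
(\rho+n_i)x(Z_i)=n_i\sigma+\sigma',\quad \rho\,x(R)=(r-2)\sigma+(r-1)\sigma',\quad(\rho+1-a)\sigma'=a\,x(R).
\]
Since $\sum_ix(Z_i)=\sigma$, we obtain
\begin{equation}\label{glued}
\sum_{i=1}^{r-1}\frac{\rho-g(\rho)}{\rho+n_i}=r-2,\qquad\text{where}\quad g(\rho)=\frac{a(r-2)}{\rho(\rho+1-a)-a(r-1)}.
\end{equation}
This equation holds for every such glued graph. On $[b-1,\infty)$, the function $g$ is decreasing and $0<g(\rho)<\rho$. So the left side of \eqref{glued} is increasing in $\rho$ and strictly convex in each $n_i$. If two classes differed in size by at least two, moving a vertex of $Y$ from the larger to the smaller would increase the spectral radius. Therefore $G\cong G_r$.
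\end{proof}

Our remaining task is to show that an extremal graph is close to a model. Until Lemma \ref{stability}, we assume that $\kappa<1/r$. Fix $\delta>0$ for which Lemmas \ref{localA} and \ref{localB} hold for all $j\in J$. Given $\gamma>0$, call a graph $G$ of order $n$ \emph{admissible} if
\[
\nu(G)\leq(\kappa+2\gamma)n\qquad\text{and}\qquad\rho(G)\geq(\rho_*-2\gamma)n.
\]
The next lemma says that the distances of admissible graphs from the models have a gap.

\begin{lemma}\label{gap}
If a sequence of graphs satisfies $\nu(G)\leq(\kappa+o(1))n$, $\rho(G)\geq(\rho_*-o(1))n$ and $\partial(G)\leq\delta$, then $\partial(G)\to0$. Consequently, if $\gamma$ is small and $n$ is large, then no admissible graph has $\delta/2\leq\partial(G)\leq\delta$.
\end{lemma}

\begin{proof}
Choose $k>\nu(G)$ with $k/n\to\kappa$. We may assume that $\partial_j(G)\leq\delta$ for one fixed $j\in J$. If $j=r$, apply Lemma \ref{localB}(i). Otherwise, take $G'$ from Lemma \ref{localA}. Since $\rho(G')\leq\rho(G_j)=(\rho_*+o(1))n$, we have $\dist(G,G')=o(n^2)$ and $\rho(G')=(\rho_*+o(1))n$. By Lemma \ref{multi}(ii), the sizes of the independent classes of $G'$ differ by $o(n)$. Thus $\partial_j(G)\to0$. The second assertion follows by letting $\gamma\to0$.
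\end{proof}

We always take $\gamma$ sufficiently small. To deform graphs continuously, we pass to weighted graphs. Let $F$ be a finite graph in which loops are allowed, and write $u\sim v$ for adjacency. A \emph{cover} of $F$ is a function $w:V(F)\to[0,1]$ such that $w_{v_1}+\cdots+w_{v_r}\geq1$ whenever $v_1,\ldots,v_r$ are pairwise adjacent; here a looped vertex may be repeated. A \emph{pattern} is a triple $P=(F,\mu,w)$, where $\mu$ is a probability vector on $V(F)$ and $w$ is a cover. We call $\mu_v$ the \emph{mass} and $w_v$ the \emph{weight} of $v$. The \emph{support} of $P$ is the subgraph induced by the vertices of positive mass. The \emph{cost} and the \emph{spectral radius} of $P$ are
\[
\tau(P)=\sum_v\mu_vw_v,\qquad\rho(P)=\max_x\frac{\sum_{u\sim v}\mu_u\mu_vx_ux_v}{\sum_v\mu_vx_v^2},
\]
where sums over $u\sim v$ run over ordered pairs.

The \emph{blow-up} $P[n]$ is the graph of order $n$ in which each $v$ is replaced by $\mu_vn+O(1)$ vertices. These form a clique if $v$ is looped and an independent set otherwise, and the sets of adjacent vertices are completely joined. We have
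\[
\rho(P[n])=\rho(P)n+o(n),\qquad \nu(P[n])\leq\tau(P)n+O(1),
\]
the latter because every $K_r$ in $P[n]$ inherits weight at least $1$. Put $\partial(P)=\limsup_n\partial(P[n])$. For fixed $F$, this is a continuous function of $\mu$, and it does not depend on $w$.

Call $P$ \emph{admissible} if $\tau(P)\leq\kappa+\gamma$ and $\rho(P)\geq\rho_*-\gamma$. Its large blow-ups are then admissible, so Lemma \ref{gap} gives $\partial(P)\leq\delta/2$ or $\partial(P)\geq\delta$. An admissible pattern with $\partial(P)\geq\delta$ is called \emph{far}. The far patterns on a fixed graph form a compact set.

\begin{lemma}\label{persist}
A far pattern remains far under each of the following operations:

{\rm(i)} changing the masses continuously, through admissible patterns;

{\rm(ii)} replacing the cover by another cover of cost at most $\kappa+\gamma$;

{\rm(iii)} adding edges or loops, provided that $w$ remains a cover.
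\end{lemma}

\begin{proof}
Part (i) follows from the continuity of $\partial$, and (ii) is immediate. In (iii), let $P'$ be the new pattern. For large $n$, every graph between $P[n]$ and $P'[n]$ is admissible. Adding one edge changes $\partial$ by at most $n^{-2}$, so the gap of Lemma \ref{gap} cannot be crossed.
\end{proof}

We shall prove that there are no far loopless patterns. The following observation will be used twice. Suppose that all masses are positive, take a cover of minimum cost, and list the vertices in nondecreasing order of weight. For nonnegative functions that are nondecreasing in this order, suppose that the covering conditions reduce to a given system of linear inequalities. Use the first value and the successive increments as nonnegative variables, and take a basic optimal solution of the resulting linear program. This is a cover of minimum cost which has \emph{no more distinct positive values than there are tight inequalities in the system}. We call it a \emph{basic cover}.

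\begin{lemma}\label{complete}
If $\gamma$ is small, then the support of every far pattern contains two distinct non-adjacent vertices.
\end{lemma}

\begin{proof}
Let $P$ be a counterexample, and delete its vertices of mass zero. If $F$ is loopless and has fewer than $r$ vertices, take $w=0$ and $j=1$. Otherwise, the covering conditions for a fixed order reduce to one inequality. It concerns the $r$-tuple obtained by taking the vertices in order and repeating the first looped vertex, if one is reached. Hence, for some $1\leq j\leq r$, a basic cover equals $0$ on $r-j$ unlooped vertices and $1/j$ on all the others.

Add loops to the vertices of positive weight and merge them into one vertex; merging does not change the blow-ups. In both cases we obtain a far pattern consisting of $r-j$ unlooped vertices and one looped vertex, with all distinct vertices adjacent and zero masses allowed. The looped vertex has mass at most $j(\kappa+\gamma)$. Since $\kappa<1/r$, we have $j\leq r-1$.

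Suppose that this happens for arbitrarily small $\gamma$. Along a subsequence, $j$ is fixed and the masses converge. In the limit, the looped vertex has mass $j\kappa'$ with $\kappa'\leq\kappa$. The spectral radius $\lambda\geq\rho_*$ satisfies \eqref{limiteq}, with $\kappa'$ in place of $\kappa$ and the other masses as the $\eta_i$. By Lemma \ref{multi},
\[
\rho_*\leq\lambda\leq\rho_j(\kappa')\leq\rho_j(\kappa)\leq\rho_*.
\]
Thus $j\in J$, $\kappa'=\kappa$, and the $\eta_i$ are equal. The limit has $\partial=0$, contrary to the continuity of $\partial$.
\end{proof}

A far pattern is \emph{optimal} if, among the far patterns with the same graph and cover, it has maximum spectral radius and, subject to this, the fewest vertices in its support. Suppose that its support is connected, and write $\rho=\rho(P)$ and $\tau=\tau(P)$. There is a vector $x$, positive on the support, with
\begin{equation}\label{eigen}
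\rho x_v=\sum_{u:\,u\sim v}\mu_ux_u\quad\text{for all }v\in V(F),\qquad\sum_v\mu_vx_v^2=1.
\end{equation}
At a vertex of mass zero, this equation defines $x_v$. For $h\in\mathbb R^{V(F)}$, put
\[
B(h)=\sum_{u\sim v}h_uh_vx_ux_v,
\]
and let $\mathbf e_v$ denote the unit vector at $v$.

\begin{lemma}\label{optimal}
An optimal pattern with connected support has the following properties.

{\rm(i)} If $\sum h_v=0$, $\sum h_vw_v\leq0$, and $h_v\geq0$ outside the support, then $\sum h_vx_v^2\leq0$.

{\rm(ii)} There exists $b\geq0$ such that $x_v^2=1+b(w_v-\tau)$ on the support.

{\rm(iii)} If $h\neq0$ vanishes outside the support and $\sum h_vx_v^2=\sum h_v(w_v-\tau)=0$, then $B(h)<0$.
\end{lemma}

\begin{proof}
Suppose that $\mu+th$ is a probability vector, and let $P_t=(F,\mu+th,w)$. Using $x$ as a test vector, we obtain from \eqref{eigen} that
\begin{equation}\label{variation}
\rho(P_t)\geq\rho+\frac{t\rho\sum h_vx_v^2+t^2B(h)}{1+t\sum h_vx_v^2}.
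\end{equation}
If (i) failed, then for small $t>0$ the pattern $P_t$ would be far and have larger spectral radius. So (i) holds. By Farkas' lemma, $x_v^2=a+bw_v$ on the support for some $a$ and some $b\geq0$. Averaging with respect to $\mu$ gives (ii).

Let $h$ be as in (iii). By (ii), $\sum h_v=0$, and hence $\sum h_vw_v=0$. If $B(h)\geq0$, increase $t$ from zero until a positive mass vanishes. The cost stays constant, and $\rho(P_t)\geq\rho$ throughout by \eqref{variation}. By Lemma \ref{persist}, the final pattern is far. Its support is smaller, contrary to optimality.
\end{proof}

We now reduce the problem to finitely many graphs. For integers $t,p\geq0$ with $t+p\leq r-2$, put $j=r-t$ and $s=r-t-p\geq2$. Let $F_{t,p}$ have the vertices
\[
y_1,\ldots,y_t,\quad v_1,\ldots,v_p,\quad \ell,\quad u,\quad z.
\]
All pairs of distinct vertices except $\ell u$ are adjacent, and there are loops at $u$ and $z$. The \emph{standard cover} of $F_{t,p}$ is
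\[
w_{y_i}=w_\ell=0,\qquad w_{v_i}=w_u=\frac1j,\qquad w_z=\frac s{(s-1)j}.
\]
This is a cover. Indeed, a pairwise adjacent $r$-tuple avoiding $\ell$ has at least $j$ terms of positive weight. One containing $\ell$ avoids $u$, and so has weight at least $p/j+(s-1)w_z=1$.

\begin{lemma}\label{star}
Let $\gamma$ be small. If there is a far loopless pattern, then there is a far pattern on some $F_{t,p}$ with the standard cover.
\end{lemma}

\begin{proof}
Consider the far loopless patterns with at most as many vertices as the given one. Choose $P=(F,\mu,w)$ among them with maximum spectral radius and, subject to this, with the fewest vertices. All its masses are positive. The graph $F$ is connected: otherwise we could add a bridge at a component with maximum spectral radius, which increases $\rho(P)$ and creates no $K_r$.

For every cover of $F$ of cost at most $\kappa+\gamma$, the resulting pattern is optimal. Moreover, by Lemma \ref{persist}(iii),
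\begin{equation}\label{maximal}
\text{no such cover remains a cover when an edge is added to $F$.}
\end{equation}
Let $\overline F$ be the complement of $F$. It has an edge by Lemma \ref{complete}.

\claim{Claim 1. For every cover $w$ of cost at most $\kappa+\gamma$, each vertex is strictly lighter than all its neighbors in $\overline F$, or strictly heavier than all of them.}

By Lemma \ref{optimal}(ii), $\varphi_v=(w_v-\tau)/x_v^2$ is a strictly increasing function of $w_v$. For $uv\in E(\overline F)$, the vector $h^{uv}=\mathbf e_u/x_u^2-\mathbf e_v/x_v^2$ satisfies
\[
\sum_i h_i^{uv}x_i^2=0,\qquad\sum_i h_i^{uv}(w_i-\tau)=\varphi_u-\varphi_v,\qquad B(h^{uv})=0.
\]
Thus $w_u\neq w_v$ by Lemma \ref{optimal}(iii). Suppose that $uv,u'v\in E(\overline F)$ and $w_u<w_v<w_{u'}$. Some combination $h$ of $h^{uv}$ and $h^{u'v}$ with positive coefficients satisfies the hypotheses of Lemma \ref{optimal}(iii). Only the pair $uu'$ can contribute to $B(h)$, and $h_u,h_{u'}>0$. Hence $B(h)\geq0$, a contradiction.

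\claim{Claim 2. The edges of $\overline F$ form a star.}

By Claim 1, the non-isolated vertices of $\overline F$ split into a set $L$ of light vertices and a set $U$ of heavy vertices, and every edge of $\overline F$ joins $L$ to $U$. Suppose that $\ell u$ and $\ell'u'$ form an induced matching in $\overline F$. For $h$ supported on these four vertices,
\[
B(h)=2(h_\ell x_\ell+h_ux_u)(h_{\ell'}x_{\ell'}+h_{u'}x_{u'}).
\]
Some nonzero $h$ makes the first bracket vanish and satisfies the two equations in Lemma \ref{optimal}(iii), a contradiction. Hence the sets $N_{\overline F}(\ell)$, $\ell\in L$, are nested.

Choose $\ell\in L$ for which this set is smallest, and take $u\in N_{\overline F}(\ell)$. Suppose that $L$ has another vertex $\ell'$, and add the edge $u\ell'$ to $F$. A new $K_r$ contains $u$ and $\ell'$, so it avoids both $\ell$ and $N_{\overline F}(\ell)\setminus\{u\}$. Replacing $u$ by $\ell$ in it gives a $K_r$ of $F$ with smaller weight. Thus $w$ remains a cover, contrary to \eqref{maximal}. So $L=\{\ell\}$, and Claim 2 is proved.

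\medskip
If $U=\{u\}$, then $u$ and $\ell$ have the same neighborhood in $F$. We could then lower $w_u$ to $w_\ell$, contrary to Claim 1. Hence $|U|\geq2$. For each $u\in U$ we now have $N_F(\ell)\subsetneq N_F(u)$, and so $x_\ell<x_u$. By Lemma \ref{optimal}(ii),
\begin{equation}\label{strict}
w_\ell<w_u\quad\text{for all $u\in U$ and all covers $w$ of cost at most $\kappa+\gamma$.}
\end{equation}
Put $D=V(F)\setminus(U\cup\{\ell\})$. For a fixed order of the weights, the covering conditions reduce to at most two inequalities:
\begin{itemize}
\item[(I)] if $|D\cup U|\geq r$, then the first $r$ vertices of $D\cup U$ have total weight at least $1$;
\item[(II)] if $|D|\geq r-1$, then $\ell$ and the first $r-1$ vertices of $D$ have total weight at least $1$.
\end{itemize}
Let $w$ now be a basic cover.

\claim{Claim 3. There are $t,p\geq0$ with $t+p\leq r-2$ such that, with $j=r-t$ and $s=r-t-p$, the cover $w$ equals $0$ on $\ell$ and on $t$ vertices of $D$, equals $1/j$ on $U$ and on $p$ vertices of $D$, and equals $s/((s-1)j)$ elsewhere.}

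Suppose first that $|D|\leq r-2$. By \eqref{strict}, $w$ has exactly one positive value, it takes this value on $U$, $w_\ell=0$, and (I) is tight. The claim holds with $t+p=|D|$.

Now suppose that $|D|\geq r-1$. Every $u\in U$ is strictly lighter than the $(r-1)$th vertex of $D$. Otherwise, in any $K_r$ created by adding $\ell u$, we could replace $u$ by one of the first $r-1$ vertices of $D$ without increasing the weight, contrary to \eqref{maximal}. By \eqref{strict}, it follows that $w$ takes exactly three values $0<\alpha<\beta$, with $w_\ell=0$ and $w=\alpha$ on $U$, and that both (I) and (II) are tight. Let $D$ have $t$ vertices of weight $0$ and $p$ vertices of weight $\alpha$. Then $t+p\leq r-2$, and (II) gives
\begin{equation}\label{tight}
p\alpha+(s-1)\beta=1.
\end{equation}

If $|U|\leq s$, then (I) gives $(p+|U|)\alpha+(s-|U|)\beta=1$, and so $|U|\alpha=(|U|-1)\beta$. Give weight $0$ to a vertex of maximum mass in $U$, and weight $\beta$ to the other vertices of $U$. The cost does not increase. Every $K_r$ now has at most $t+1$ vertices of weight $0$ and at most $p$ of weight $\alpha$, so the new function is a cover by \eqref{tight}. This contradicts \eqref{strict}. Hence $|U|>s$, and (I) gives $(p+s)\alpha=1$. Together with \eqref{tight}, this proves Claim 3.

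\medskip
Finally, add loops to the vertices of $U$ and to those of weight $s/((s-1)j)$. The function $w$ remains a cover, by the argument given for the standard cover. Merge the first set into a vertex $u$ and the second into a vertex $z$, with $\mu_z=0$ if the second set is empty. By Lemma \ref{persist}, we obtain the required far pattern.
\end{proof}

\begin{lemma}\label{nostar}
If $\gamma$ is small, then there is no far pattern on any $F_{t,p}$ with the standard cover.
\end{lemma}

\begin{proof}
Suppose that such patterns exist for arbitrarily small $\gamma$. For each such $\gamma$, choose one, over all $t$ and $p$, with maximum spectral radius $\rho$ and then with the smallest support. It is optimal. Let $\tau$ be its cost. By Lemma \ref{complete}, $\mu_\ell,\mu_u>0$.

If the support is $\{\ell,u\}$, then $r\kappa-\gamma\leq\rho_*-\gamma\leq\rho=\mu_u\leq r(\kappa+\gamma)$. For small $\gamma$, this forces $r\in J$ and $\partial(P)=O(\gamma)$, a contradiction. So the support has a third vertex, and is connected. By \eqref{eigen}, $0<x_\ell<x_u<x_z$.

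Consider $h=\mathbf e_\ell-s\mathbf e_u+(s-1)\mathbf e_z$. We have $\sum h_v=\sum h_vw_v=0$ and
\[
B(h)=\Big(\sum_vh_vx_v\Big)^2-x_\ell^2+2sx_\ell x_u>0.
\]
By Lemma \ref{optimal}(ii) and (iii), it follows that $\mu_z=0$.

If some $y_i$ or $v_i$ had mass zero, its entry would equal $x_z$. Then $\mathbf e_{y_i}-\mathbf e_\ell$ or $\mathbf e_{v_i}-\mathbf e_u$ would contradict Lemma \ref{optimal}(i). If $t+p<r-2$, then, as $\mu_z=0$, we could regard our pattern as an optimal pattern on $F_{t,p+1}$ with $\mu_{v_{p+1}}=0$, and obtain the same contradiction. Thus all $y_i$ and $v_i$ have positive mass, $t+p=r-2$ and $s=2$. Applying Lemma \ref{optimal}(i) to $h$ gives $x_\ell^2+x_z^2\leq2x_u^2$, and so $x_\ell+x_z\leq2x_u$.

Rescale $x$ so that $x_z=1$, that is, $\sum_v\mu_vx_v=\rho$. Write $x_u=1-a$ and $x_\ell=1-c$. Then $0<2a\leq c<1$. By Lemma \ref{optimal}(ii), $x_{y_i}=1-c$ and $x_{v_i}=1-a$. The eigenvalue equations give
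\[
\mu_\ell x_\ell=\mu_{v_i}x_{v_i}=a\rho,\qquad\mu_ux_u=(c-a)\rho,\qquad\mu_{y_i}x_{y_i}=c\rho.
\]
Summing these quantities, the masses and the costs, respectively, we get
\begin{equation}\label{critical}
(t+1)c+pa=1,\qquad\frac1\rho=\frac{tc+a}{1-c}+Q,\qquad\tau=\frac{\rho Q}{p+2},
\end{equation}
where
\[
Q=\frac{c+(p-1)a}{1-a}=\frac{c+(p-1)a}{(t+1)c+(p-1)a}\geq\frac1{2(t+1)}.
\]
Since $\rho\geq1/3$, we have $\kappa+\gamma\geq\tau\geq1/(6r^2)$. In particular, $\kappa>0$.

If $p\geq1$, then \eqref{critical} and $t+p=r-2$ yield
\[
\frac1\rho-\frac{r-1}{r-2}=Q-\frac{(p-1)a}{1-c}-\frac1{r-2}=\frac{t(p-1)(c-a)^2}{(r-2)(1-a)(1-c)}\geq0.
\]
Hence $\rho\leq\rho_1(0)<\rho_1(\kappa)\leq\rho_*$. This contradicts $\rho\geq\rho_*-\gamma$ for small $\gamma$.

Therefore $p=0$, $t=r-2$ and $c=1/(t+1)$. Put $\sigma=1/\rho-1=a/(1-c)+Q$. Then $\sigma\geq Q$, and $t\sigma+Q=(t+1)(a+Q)\geq(t+1)c=1$. Since $\tau=\rho Q/2$,
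\[
\frac{r-1}{\rho^2}f_1(\tau,\rho)=\Big(1-\frac Q2\Big)^2-\Big(t+\frac Q2\Big)\sigma\leq\frac{Q^2}4-\frac{Q\sigma}2\leq-\frac{Q^2}4.
\]
That is, $f_1(\tau,\rho)\leq-\tau^2/(r-1)$. Let $(\tau',\rho')$ be a limit point of $(\tau,\rho)$ as $\gamma\to0$. Then $0<\tau'\leq\kappa$, $\rho'\geq\rho_*$ and $f_1(\tau',\rho')<0$. The last inequality gives $\rho'<\rho_1(\tau')\leq\rho_*$, a contradiction.
\end{proof}

We can now prove stability, for any $\kappa\in[0,1/r]$.

\begin{lemma}\label{stability}
If a sequence of graphs satisfies $\nu(G)\leq(\kappa+o(1))n$ and $\rho(G)\geq(\rho_*-o(1))n$, then $\partial(G)\to0$.
\end{lemma}

\begin{proof}
If $\kappa=1/r$, then $\rho_*=1$, and $\rho(G)^2\leq2e(G)$ shows that $G$ has $o(n^2)$ non-edges. So let $\kappa<1/r$, and suppose that the conclusion fails. By Lemma \ref{gap}, we may pass to a subsequence with $\partial(G)>\delta$. Fix $\gamma$ small enough for Lemmas \ref{gap}--\ref{nostar}, and choose $0<\varepsilon\ll\zeta\ll\gamma$.

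By Szemer\'edi's regularity lemma (see \cite{KS}), $V(G)$ has an equitable partition into $N$ clusters, with $N\geq1/\varepsilon$ bounded independently of $n$, in which all but at most $\varepsilon N^2$ pairs are $\varepsilon$-regular. Let $F$ be the loopless graph on the clusters whose edges are the regular pairs of density at least $\zeta$. We may assume that $F$ is the same throughout the sequence. Give its vertices equal masses and a cover of minimum cost, and call this pattern $P$.

Let $G^-$ be the spanning subgraph of $G$ formed by the edges lying in pairs of $E(F)$. Then $G^-\subseteq P[n]$ and $\dist(G,G^-)\leq\zeta n^2$. Hence $\rho(G^-)\geq(\rho_*-\gamma)n$ for large $n$, and $\rho(P)\geq\rho_*-\gamma$.

By linear programming duality, there are numbers $\omega_K\geq0$, indexed by the $r$-cliques $K$ of $F$, with $\sum_K\omega_K=N\tau(P)$ and $\sum_{K\ni v}\omega_K\leq1$ for each $v$. For each $K$ in turn, greedily choose $\lfloor(1-\zeta)\omega_K\lfloor n/N\rfloor\rfloor$ independent copies of $K_r$ on unused vertices, each with one vertex in every cluster of $K$. At least a $\zeta$-fraction of each cluster is unused at every step, so the embedding lemma for regular pairs \cite{KS} always supplies the next copy. Thus $\nu(G)\geq(1-\zeta)\tau(P)n-O(1)$, and $\tau(P)\leq\kappa+\gamma$.

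So $P$ is admissible. For large $n$, so are all graphs between $G^-$ and $G$, and all graphs between $G^-$ and $P[n]$. Changing one edge at a time and using Lemma \ref{gap}, we see that $\partial(P[n])>\delta$ along our sequence. Hence $P$ is a far loopless pattern, contrary to Lemmas \ref{star} and \ref{nostar}.
\end{proof}

\medskip
\noindent\textbf{Proofs of Theorems \ref{main} and \ref{phases}.}
Consider any sequence of extremal $kK_r$-free graphs $G$ with $n\to\infty$, $1\leq k\leq n/r$ and $k/n\to\kappa$. Since all the $G_j$ are $kK_r$-free, $\rho(G)\geq(\rho_*(\kappa)-o(1))n$. Lemma \ref{stability} gives $\partial(G)\to0$, and hence $\rho(G)=(\rho_*(\kappa)+o(1))n$. By Lemmas \ref{localA} and \ref{localB}, for large $n$ we have $G\cong G_j$ for some $j\in J(\kappa)$. Together with Lemma \ref{compare}, this proves Theorem \ref{phases}.

If Theorem \ref{main} failed, there would be extremal graphs of arbitrarily large order, with $k$ depending on $n$, that are isomorphic to none of the $G_j(n,k)$. Along a subsequence, $k/n$ converges. This contradicts what we have just proved.
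\hspace*{\fill}$\Box$

\section{Concluding remarks}\label{se3}

Our theorems imply an inequality with no restriction on the order and no error term. Let $\nu^*(G)$ be the maximum total weight of a nonnegative weighting of the copies of $K_r$ in $G$ under which every vertex receives weight at most $1$.

\begin{cor}
Every graph $G$ of order $n$ satisfies $\rho(G)\leq n\,\rho_*\big(\nu^*(G)/n\big)$.
\end{cor}

\begin{proof}
This is trivial if $\nu^*(G)=n/r$. Otherwise, replace each vertex by an independent set of size $t$. The resulting graph has spectral radius $t\rho(G)$ and at most $t\nu^*(G)$ independent copies of $K_r$. Apply Theorem \ref{phases} with $k=\lfloor t\nu^*(G)\rfloor+1$, and let $t\to\infty$.
\end{proof}

For $\nu^*(G)=0$, this is Wilf's bound \cite{W} for $K_r$-free graphs. The graphs $G_j$ show that the function $\rho_*$ is asymptotically best possible at every point.

Since we use compactness and the regularity lemma, our proof gives no useful value of $n_0$ in Theorem \ref{main}. The remaining case of Problem \ref{P1} for cliques is the following.

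\begin{prob}
Does Theorem \ref{main} hold for all $n\geq rk$? If not, how small can $n_0$ be as a function of $r$?
\end{prob}

\end{document}
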